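\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Dstd}{D_{\mathrm{std}}}
\newcommand{\tr}[1]{\xrightarrow{\;#1\;}}

\title{Dimensions of representations of the\\ Chekanov-Eliashberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that a set of positive integers is the set of dimensions of
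representations of the Chekanov-Eliashberg algebra of some Legendrian knot in
$\mathbb{R}^{3}$ if and only if it is closed under addition. In particular
every $n$ occurs as the minimal dimension, and it does so for a knot with
$O(\log n)$ crossings. This answers a question of Sivek and of Ng and
Rutherford. The proof cuts a front along vertical lines and builds pieces
whose bordered algebras impose linear equations on the ranks of certain
matrices. We also show that the existence of a representation of any fixed
dimension is NP-complete, and that the minimal dimension of a graded
representation distinguishes arbitrarily many knots with the same classical
invariants.
\end{abstract}

\section{Introduction}

\subsection{Representations of the Chekanov-Eliashberg algebra}

Give $\mathbb{R}^{3}$ the contact structure $\ker(dz-y\,dx)$, and let $K$ be a
Legendrian knot. Its Chekanov-Eliashberg algebra \cite{Chekanov,Eliashberg} is
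a free noncommutative differential graded algebra $Ch(K)$ over
$\F=\mathbb{Z}/2\mathbb{Z}$. An \emph{$N$-dimensional representation} of
$Ch(K)$ is a unital algebra homomorphism
\[
f:Ch(K)\to\Mat_{N}(\F)
\]
such that $f\circ\partial=0$, or equivalently a representation of Ng's
characteristic algebra \cite{Ng}. No condition is placed on gradings. We write
$\Dim(K)$ for the set of all $N\geq1$ for which such an $f$ exists. This set is
a Legendrian isotopy invariant, and taking direct sums shows that it is closed
under addition.

Representations of dimension 1 are called augmentations. One exists if and
only if $K$ has a normal ruling \cite{Fuchs,FuchsIshkhanov,Sabloff}, which
happens if and only if the Kauffman polynomial bound on $tb(K)$ is sharp
\cite{Rutherford}. Several consequences of having an augmentation persist in
higher dimensions: if $\Dim(K)$ is nonempty, then $K$ maximizes $tb$ in its
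knot type \cite{NgRutherford} and satisfies an Arnold-type inequality for Reeb
chords \cite{DRG}. See \cite{EtnyreNg} for a survey.

Much less is known about which dimensions occur. Sivek \cite{SivekMax} showed
that certain Legendrian $(p,-q)$ torus knots have 2-dimensional
representations but no augmentations. He asked whether the minimal dimension
can be any $n\geq3$, whether it can distinguish knots with the same classical
invariants, and which knots have a representation of a given dimension. Ng and
Rutherford \cite{NgRutherford} translated the existence of representations into
the existence of rulings of satellites, and recorded the case $n=3$ of the
first question as open. To our knowledge no example with $n\geq3$ has appeared
since. We will determine all of the sets $\Dim(K)$.

\begin{thm*}
A set $M$ of positive integers is equal to $\Dim(K)$ for some Legendrian knot
$K\subset\mathbb{R}^{3}$ if and only if it is closed under addition. Moreover,
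for each $n\geq2$ there is a Legendrian knot $K_{n}$, having a front with
$O(\log n)$ crossings and cusps, such that
\[
\Dim(K_{n})=\{n,2n,3n,\dots\}.
\]
\end{thm*}

Two other conventions are in use. If $K$ has rotation number zero, we may ask
that $f$ be \emph{graded}, meaning that it vanishes on generators of nonzero
degree. In the other direction, following \cite{NgRutherford}, we may add to
$Ch(K)$ a noncentral invertible generator $t$ associated to a base point and
allow $f(t)$ to be any invertible matrix. These give sets
\[
\Dim_{\gr}(K)\subset\Dim(K)\subset\Dim_{t}(K).
\]
All three are equal for the knots we use to realize a nonempty $M$, so the
theorem does not depend on the convention. We work in characteristic 2
throughout, as do \cite{SivekMax,NgRutherford}.

The proof is based on Sivek's bordered Chekanov-Eliashberg algebra
\cite{SivekBordered}. This assigns an algebra to each vertical line through a
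front and to each piece between two such lines, and recovers $Ch(K)$ from them
by a van Kampen theorem. A representation of the algebra of a line is a
filtered complex with one copy of $\F^{N}$ for each strand, so each interval of
consecutive strands has a homology group. For two adjacent strands this group
has dimension $2x$, where $x$ can be any integer between $0$ and $N$, and we
treat $x$ as an unknown. When two intervals cross each other, each keeps its
homology and their union is forced to split as a direct sum. We use this to
build tangles which impose linear equations on the unknowns. The equation
$nx=N$ then makes $N$ a multiple of $n$.

Several of our tools have appeared before. When $N=1$, the sequences of
complexes in Section \ref{sec:states} are a form of the Morse complex sequences
of Pushkar and Henry \cite{Henry}; see also \cite{NRSSZ}. The matrices relating
them are K\'alm\'an's path matrices \cite{Kalman}. The idea that a bundle of
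parallel strands behaves like one strand carrying a chain complex comes from
work on satellites by Ng and Rutherford \cite{NgRutherford} and by Leverson and
Rutherford \cite{LeversonRutherford}.

After studying these complexes, we construct a knot from any system of linear
equations in Section \ref{sec:equations}. Section \ref{sec:applications}
deduces the theorem above, along with consequences for cables, for Legendrian
submanifolds of higher dimension, and for the complexity of Sivek's third
question. In Section \ref{sec:graded} we answer his second question for graded
representations.

\subsection{The algebra of a plat}

Number $2m$ horizontal strands from top to bottom, and let $\sigma_{k}$ denote
a crossing of the strands in positions $k$ and $k+1$. Given a word
$\beta=\sigma_{k_{1}}\cdots\sigma_{k_{\ell}}$, the \emph{plat} $K(\beta)$ is the
front which begins with $m$ left cusps joining positions $2j-1$ and $2j$,
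continues with the crossings of $\beta$ from left to right, and ends with $m$
right cusps joining the same positions.

The algebra $Ch(K(\beta))$ is freely generated by the crossings
$c_{1},\dots,c_{\ell}$ and the right cusps $z_{1},\dots,z_{m}$. A \emph{Maslov
potential} assigns an integer $\mu$ to each strand, in such a way that the upper
strand at each cusp exceeds the lower one by 1. A knot has one exactly when its
rotation number is zero. In that case $|z_{j}|=1$, and $|c_{s}|$ is the
potential of the descending strand at $c_{s}$ minus that of the ascending
strand.

In \cite[Section 2]{SivekBordered} a vertical line meeting the front in $n$
points is assigned the algebra $I_{n}$, with generators $\rho_{ij}$ for
$1\leq i<j\leq n$ and differential
$\partial\rho_{ij}=\sum_{i<k<j}\rho_{ik}\rho_{kj}$. Counting half-disks to the
left of the line gives a morphism $w:I_{n}\to Ch(K)$. Let
$W_{s}=(w(\rho_{ij}))$ be the strictly upper triangular matrix obtained from a
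line placed just after the first $s$ crossings. Applying the van Kampen theorem
one crossing at a time gives the following description.

\begin{prop}[{\cite[Section 2]{SivekBordered}}]
\label{pro:plat}
The matrix $W_{0}$ has entry $1$ in each position $(2j-1,2j)$ and is zero
elsewhere. Put $k=k_{s}$, $c=c_{s}$, $W_{s-1}=(w_{ij})$ and $W_{s}=(w'_{ij})$.
Then $w'_{k,k+1}=0$,
\begin{align*}
w'_{ik}&=w_{ik}c+w_{i,k+1}, & w'_{i,k+1}&=w_{ik} & &(i<k),\\
w'_{kj}&=w_{k+1,j}, & w'_{k+1,j}&=w_{kj}+cw_{k+1,j} & &(j>k+1),
\end{align*}
and all other entries are unchanged. The differential is
\[
\partial c_{s}=(W_{s-1})_{k_{s},k_{s}+1},\qquad
\partial z_{j}=1+(W_{\ell})_{2j-1,2j}.
\]
\end{prop}

When we use the generator $t$, we put the base point at the cusp $z_{1}$. Its
only effect is to replace the constant term $1$ above by $t^{\pm1}$ for $j=1$.

\begin{example}
The plat $K(\sigma_{2}^{3})$ on four strands is a trefoil. The $(1,2)$ entries
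of $W_{1}$, $W_{2}$ and $W_{3}$ are $c_{1}$, $c_{1}c_{2}+1$ and
$c_{1}c_{2}c_{3}+c_{3}+c_{1}$, so
$\partial z_{1}=1+c_{1}+c_{3}+c_{1}c_{2}c_{3}$.
\end{example}

\section{Representations along a dividing line}
\label{sec:states}

Fix $N\geq1$ and let $V=\F^{N}$. Matrices will act on row vectors from the
right.

\subsection{States and transitions}

\begin{defn}
A \emph{state} on $n$ strands is a strictly upper triangular $n\times n$ matrix
$D$ with entries in $\Mat_{N}(\F)$ such that $D^{2}=0$. Two states are
\emph{equivalent} if they are conjugate by a \emph{unitriangular} matrix, that
is, an upper triangular matrix over $\Mat_{N}(\F)$ with diagonal entries $1$.
For even $n$, the \emph{standard state} $\Dstd$ has entry $1$ in each position
$(2j-1,2j)$ and is zero elsewhere.
\end{defn}

A state is the same thing as a representation of $I_{n}$. We view it as a
differential on $V^{n}$ which sends the copy of $V$ on each strand into the
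strands below it. An equivalence is a change of basis which adds to each basis
vector a vector from lower strands. Equivalent states have the same entries
$D_{k,k+1}$.

Let $s_{k}$ be the permutation matrix which transposes $k$ and $k+1$. If
$D_{k,k+1}=0$, then $s_{k}Ds_{k}$ is again a state.

\begin{defn}
We write $D\tr{\sigma_{k}}D'$ if there is a state $E$ equivalent to $D$ such
that $E_{k,k+1}=0$ and $s_{k}Es_{k}$ is equivalent to $D'$. For a word $\beta$,
a \emph{transition} $D\tr{\beta}D'$ is a chain of such steps, one for each
letter. We say that $D$ \emph{passes} $\beta$ if $D\tr{\beta}D'$ for some $D'$.
\end{defn}

Suppose that the strands carry a potential $\mu$. A state is \emph{graded} if
$D_{ij}=0$ unless $\mu(i)=\mu(j)+1$. A transition between graded states is
\emph{graded} if each unitriangular matrix $g$ used in it has $g_{ij}=0$ unless
$\mu(i)=\mu(j)$.

The relation $D\tr{\sigma_{k}}D'$ is symmetric in $D$ and $D'$. Hence if
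$\bar{\beta}$ denotes the word $\beta$ read backward, then $D\tr{\beta}D'$ if
and only if $D'\tr{\bar{\beta}}D$. In particular,
\begin{equation}
\label{eq:undo}
\text{if $D$ passes $\beta$, then }D\tr{\beta\bar{\beta}}D.
\end{equation}
The word $\beta\bar{\beta}$ is \emph{pure}, meaning that it returns each strand
to its original position.

For $C\in\Mat_{N}(\F)$, let $P_{k}(C)$ be the matrix which equals
$\left(\begin{smallmatrix}C&1\\1&0\end{smallmatrix}\right)$ in rows and columns
$k,k+1$ and is the identity elsewhere. The corresponding block of its inverse
is $\left(\begin{smallmatrix}0&1\\1&C\end{smallmatrix}\right)$.

\begin{lem}
\label{lem:normal-form}
Let $\beta=\sigma_{k_{1}}\cdots\sigma_{k_{\ell}}$. Then $D\tr{\beta}D'$ if and
only if there are $C_{1},\dots,C_{\ell}\in\Mat_{N}(\F)$ such that the matrices
\[
D_{0}=D,\qquad D_{s}=P_{k_{s}}(C_{s})^{-1}D_{s-1}P_{k_{s}}(C_{s})
\]
satisfy $(D_{s-1})_{k_{s},k_{s}+1}=0$ for all $s$, and $D_{\ell}$ is equivalent
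to $D'$. For a graded transition we may take $C_{s}=0$ at each crossing of
nonzero degree.
\end{lem}
\begin{proof}
Transitions depend only on equivalence classes, so by induction it is enough to
consider one letter $\sigma_{k}$. Let $u(C)$ be the identity matrix with an
extra entry $C$ in position $(k,k+1)$. Then $P_{k}(C)=u(C)s_{k}$, which proves
that the condition is sufficient.

Conversely, suppose that $E=g^{-1}Dg$ with $g$ unitriangular and
$E_{k,k+1}=0$. Then $D_{k,k+1}=0$. Put $C=g_{k,k+1}$ and write $g=u(C)g'$. The
$(k,k+1)$ entry of $g'$ vanishes, so $g''=s_{k}g's_{k}$ is unitriangular. Since
$gs_{k}=P_{k}(C)g''$, the state $s_{k}Es_{k}$ is equivalent to
$P_{k}(C)^{-1}DP_{k}(C)$. If $g$ is graded, then so is $g''$, and $C=0$ unless
the two crossing strands have the same potential.
\end{proof}

\begin{prop}
\label{pro:reps}
Let $K=K(\beta)$.
\begin{enumerate}
\item If $N\in\Dim_{t}(K)$, then $\Dstd\tr{\beta}D$ for some state $D$ whose
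entries $D_{2j-1,2j}$ are all invertible. If $N\in\Dim_{\gr}(K)$, then the
transition can be chosen to be graded.
\item If there is a graded transition $\Dstd\tr{\beta}\Dstd$, then
$N\in\Dim_{\gr}(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be an algebra homomorphism to $\Mat_{N}(\F)$, and put $C_{s}=f(c_{s})$
and $D_{s}=f(W_{s})$. By Proposition \ref{pro:plat}, the equation
$f(\partial c_{s})=0$ says that $(D_{s-1})_{k_{s},k_{s}+1}=0$. When it holds,
the formulas for $W_{s}$ say that
$D_{s}=P_{k_{s}}(C_{s})^{-1}D_{s-1}P_{k_{s}}(C_{s})$. Finally,
$f(\partial z_{j})=0$ says that $(D_{\ell})_{2j-1,2j}$ is $1$ or $f(t)^{\pm1}$.
This proves (1).

For (2), choose the $C_{s}$ by Lemma \ref{lem:normal-form} and set
$f(c_{s})=C_{s}$ and $f(z_{j})=0$. The state $D_{\ell}$ is equivalent to
$\Dstd$, so $(D_{\ell})_{2j-1,2j}=1$. Thus $f\circ\partial$ vanishes on all
generators, and hence everywhere by the Leibniz rule.
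\end{proof}

\subsection{The homology of an interval}

An \emph{interval} is a set $I$ of consecutive strands. Taking the submatrix
with rows and columns in $I$ is a ring homomorphism on upper triangular
matrices, so a state $D$ restricts to a state $D_{I}$.

\begin{defn}
The \emph{homology} of $I$ in the state $D$ is
$H(I)=\ker(D_{I})/\mathrm{im}(D_{I})$, and we write $h(I)=\dim H(I)$. We call
$I$ \emph{acyclic} if $H(I)=0$.
\end{defn}

If $D$ is graded, we put the $i$th copy of $V$ in degree $\mu(i)$. Then $D$ has
degree $-1$ and $H(I)$ is graded.

\begin{lem}
\label{lem:interval}
The homology of intervals has the following properties.
\begin{enumerate}
\item A transition across $\sigma_{k}$ preserves $H(I)$ up to isomorphism if
$I$ contains both of $k$ and $k+1$ or neither of them.
\item Suppose that $I$ lies directly above $J$. If two of $I$, $J$ and
$I\cup J$ are acyclic, then so is the third. If $I\cup J$ is acyclic, then
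$H(I)\cong H(J)$, by a map which has degree $-1$ in the graded case.
\item If $I=\{k,k+1\}$, then
$H(I)=\ker(D_{k,k+1})\oplus\mathrm{coker}(D_{k,k+1})$, and so
$h(I)=2\dim\ker(D_{k,k+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
An equivalence conjugates $D_{I}$, and under the hypothesis of (1) conjugation
by $s_{k}$ either conjugates $D_{I}$ or fixes it. For (2), the strands of $J$
span a subcomplex for $D_{I\cup J}$, and the differential on the quotient is
$D_{I}$. This gives an exact triangle $H(J)\to H(I\cup J)\to H(I)\to H(J)$.
Part (3) follows from the definition.
\end{proof}

\subsection{Exchanging intervals}

Suppose that $I$ lies directly above $J$. The \emph{exchange} of $I$ and $J$ is
a word in which each strand of $I$ crosses each strand of $J$ once, and there
are no other crossings. We let the name of an interval follow its strands
through an exchange, so afterward $J$ lies above $I$.

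\begin{prop}
\label{pro:exchange}
Let $\chi$ be the exchange of $I$ and $J$.
\begin{enumerate}
\item If $D\tr{\chi}D'$, then $D'_{I}$ and $D'_{J}$ are equivalent to $D_{I}$
and $D_{J}$ respectively, and in both $D$ and $D'$ we have
\[
H(I\cup J)\cong H(I)\oplus H(J).
\]
\item If $D_{ij}=0$ for all $i\in I$ and $j\in J$, then $D\tr{\chi}D'$, where
$D'$ is obtained from $D$ by reordering the strands. This transition is graded
if $D$ is.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), Lemma \ref{lem:normal-form} lets us assume that $D'=g^{-1}Dg$, where
$g$ is the product of the matrices $P_{k_{s}}(C_{s})$. Each entry of $g$ is a
sum over paths from left to right through $\chi$. Such a path follows the
strands, except that at a crossing it may step from the descending strand to
the ascending one and acquire a factor $C_{s}$. Descending strands belong to
$I$ and ascending strands belong to $J$, so a path steps at most once, and only
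from $I$ to $J$. Therefore $g$ is the identity outside $I\cup J$, and on
$I\cup J$ the equation $Dg=gD'$ has the block form
\[
\begin{pmatrix}D_{I}&Y\\0&D_{J}\end{pmatrix}
\begin{pmatrix}C&1\\1&0\end{pmatrix}
=
\begin{pmatrix}C&1\\1&0\end{pmatrix}
\begin{pmatrix}D'_{J}&Y'\\0&D'_{I}\end{pmatrix}
\]
for some rectangular matrices $C$, $Y$ and $Y'$. The bottom row gives
$D'_{J}=D_{J}$ and $Y'=0$, and then the upper right entry gives $D'_{I}=D_{I}$.
Thus $D_{I\cup J}$ is conjugate to $D'_{I\cup J}=D_{J}\oplus D_{I}$.

For (2), take every $C_{s}$ to be zero. The entry which must vanish at each
crossing is then one of the $D_{ij}$ with $i\in I$ and $j\in J$.
\end{proof}

Together with Lemma \ref{lem:interval}, this shows that an exchange of $I$ and
$J$ preserves the homology of any interval which lies in $I$, lies in $J$,
contains $I\cup J$, or is disjoint from $I\cup J$. We will use this fact
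repeatedly. For graded transitions these isomorphisms, and the one in
Proposition \ref{pro:exchange}, preserve degrees.

\begin{defn}
Let $I_{1},\dots,I_{p}$ be consecutive intervals. The \emph{splitting word}
$\Sp(I_{1},\dots,I_{p})$ is the pure word which, for $j=1,\dots,p-1$ in turn,
exchanges $I_{j}$ with $I_{j+1}\cup\dots\cup I_{p}$ and then exchanges them
back.
\end{defn}

\begin{cor}
\label{cor:split}
Let $I=I_{1}\cup\dots\cup I_{p}$. A transition across $\Sp(I_{1},\dots,I_{p})$
or its reverse preserves $H(I)$ and each $H(I_{j})$, and at both ends we have
$H(I)\cong\bigoplus_{j}H(I_{j})$. If a graded state $D$ has no nonzero entries
between distinct $I_{j}$, then there is a graded transition across this word
from $D$ to itself.
\end{cor}
\begin{proof}
Each exchange takes place inside $I$ and moves the $I_{j}$ as units, so it
preserves $H(I)$ and $H(I_{j})$. Put $J_{j}=I_{j}\cup\dots\cup I_{p}$. The steps
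before the $j$th preserve $H(J_{j})$, and the $j$th step shows that
$H(J_{j})\cong H(I_{j})\oplus H(J_{j+1})$. This gives the direct sum
decomposition. The claim for the reverse word follows by symmetry, and the last
claim follows from Proposition \ref{pro:exchange}(2).
\end{proof}

\section{Tangles and linear equations}
\label{sec:equations}

\begin{defn}
A \emph{system} $\E$ in unknowns $x_{1},\dots,x_{r}$ is a finite list of
equations, each having one of the forms
\[
x_{i}=N\qquad\text{or}\qquad\sum_{i\in S}x_{i}=\sum_{j\in T}x_{j},
\]
where $S$ and $T$ are disjoint nonempty subsets of $\{1,\dots,r\}$. A
\emph{solution at level $N$} is a tuple of integers $0\leq x_{i}\leq N$ which
satisfies these equations.
\end{defn}

We will turn $\E$ into a plat on $4r$ strands. The plat will not depend on $N$.

\subsection{The unknowns}

Divide the strands into \emph{quadruples} $Q_{i}=A_{i}\cup B_{i}$, where
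$A_{i}$ and $B_{i}$ are the \emph{pairs}
\[
A_{i}=\{4i-3,4i-2\},\qquad B_{i}=\{4i-1,4i\}.
\]
Give the strands of each quadruple the potentials $2,1,1,0$ from top to bottom.

\begin{defn}
A state is \emph{separated} if every $Q_{i}$ is acyclic. Its \emph{values} are
the numbers $x_{i}=\frac{1}{2}h(A_{i})=\frac{1}{2}h(B_{i})$.
\end{defn}

By Lemma \ref{lem:interval} the two expressions for $x_{i}$ agree, and $x_{i}$
is an integer between $0$ and $N$. Conversely, let $x=(x_{1},\dots,x_{r})$ be
any tuple of such integers. Choose idempotents $p_{i}\in\Mat_{N}(\F)$ of rank
$x_{i}$ and put $q_{i}=1+p_{i}$. We define $D(x)$ to be the block diagonal state
whose block on $Q_{i}$ is
\begin{equation}
\label{eq:model}
\begin{pmatrix}
0&q_{i}&p_{i}&0\\
0&0&0&p_{i}\\
0&0&0&q_{i}\\
0&0&0&0
\end{pmatrix}.
\end{equation}
This state is graded and separated, with values $x$, and $D(0)=\Dstd$. On each
strand of $Q_{i}$ we call $\mathrm{im}(p_{i})$ the \emph{active} part of $V$ and
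$\mathrm{im}(q_{i})$ the \emph{idle} part. The differential maps the active
part of $A_{i}$ isomorphically onto that of $B_{i}$, and maps the idle part of
each pair into itself.

\begin{lem}
\label{lem:prepare}
On four strands with potentials $2,1,1,0$, there is a graded transition across
$\sigma_{2}$ from $\Dstd$ to the state \eqref{eq:model}. In particular there is
one from $\Dstd$ to itself.
\end{lem}
\begin{proof}
Conjugating $\Dstd$ by $P_{2}(q_{i})$ gives the state with
$D_{12}=D_{34}=q_{i}$, $D_{13}=D_{24}=1$, and all other entries zero. Now
conjugate by the unitriangular matrix whose only off-diagonal entry is $q_{i}$
in position $(2,3)$. This changes $D_{13}$ and $D_{24}$ to
$1+q_{i}^{2}=p_{i}$ and fixes the other entries.
\end{proof}

Thus the word $\delta=\sigma_{2}\sigma_{6}\cdots\sigma_{4r-2}$ has graded
transitions $\Dstd\tr{\delta}D(x)$ for every $x$. Applying the lemma backward in
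each quadruple gives $D(x)\tr{\delta}\Dstd$ as well.

\subsection{The equations}

To each equation we will associate a word of the form $\alpha\bar{\alpha}$. The
first half tests the equation, and the second half restores the state for the
next test, as in Bennett's reversible computation \cite{Bennett}.

For the equation $x_{i}=N$ we take $\alpha=\sigma_{4i-3}$, which crosses the two
strands of $A_{i}$. For the equation $\sum_{S}x_{i}=\sum_{T}x_{j}$, the word
$\alpha$ performs the following steps.
\begin{enumerate}
\item[(a)] Exchange adjacent quadruples until those indexed by $S\cup T$ form an
interval $I$. Only the quadruples with indices between $\min(S\cup T)$ and
$\max(S\cup T)$ are moved.
\item[(b)] Apply the splitting word to the quadruples in $I$.
\item[(c)] Exchange adjacent pairs in $I$ until they appear in the order
\[
A_{S},\ A_{T},\ B_{T},\ B_{S},
\]
where $A_{S}$ is the union of the $A_{i}$ for $i\in S$, and similarly for the
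others.
\item[(d)] Apply the splitting word to the pairs in $A_{S}$, and then to the
pairs in $B_{T}$.
\item[(e)] Exchange $A_{S}$ and $A_{T}$. The order is now
$A_{T},A_{S},B_{T},B_{S}$, so $J=A_{S}\cup B_{T}$ is an interval.
\item[(f)] Exchange $A_{T}$ with $J$, and then exchange $J$ with
$A_{T}\cup B_{S}$.
\end{enumerate}
In (a) and (c) we use as few exchanges as possible. Since $A_{i}$ lies above
$B_{i}$ both before and after (c), these two pairs are not exchanged with each
other in that step.

\begin{prop}
\label{pro:test}
Let $\tau=\alpha\bar{\alpha}$ be the word associated to an equation.
\begin{enumerate}
\item If $D$ is separated with values $x$ and $D\tr{\tau}D'$, then $x$ satisfies
the equation, and $D'$ is separated with values $x$.
\item If $x$ satisfies the equation, then there is a graded transition
$D(x)\tr{\tau}D(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
A state passes $\sigma_{4i-3}$ exactly when $D_{4i-3,4i-2}=0$, that is, when
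$h(A_{i})=2N$. This crossing preserves the homology of every pair and every
quadruple. Together with \eqref{eq:undo}, this proves both claims for the
equation $x_{i}=N$. We now consider an equation of the second kind.

(1) Every exchange in $\tau$ moves pairs as units, so the homology of each pair
is constant throughout. Step (a) moves quadruples as units, so they are still
acyclic afterward, and hence so is $I$. From then until step (a) is undone, all
crossings lie inside $I$. During this time $I$ remains acyclic, as do the
quadruples outside it.

By Corollary \ref{cor:split}, after step (d) we have
\[
H(A_{S})\cong\bigoplus_{i\in S}H(A_{i}),\qquad
H(B_{T})\cong\bigoplus_{j\in T}H(B_{j}).
\]
Steps (e) and (f) move $A_{S}$ and $B_{T}$ as units, so they preserve these
groups. The last exchange in (f) gives
\[
0=H(I)\cong H(J)\oplus H(A_{T}\cup B_{S}).
\]
Thus $J$ is acyclic, and $H(A_{S})\cong H(B_{T})$ by Lemma
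\ref{lem:interval}(2). Comparing dimensions gives
$2\sum_{S}x_{i}=2\sum_{T}x_{j}$.

When $\bar{\alpha}$ undoes step (b), Corollary \ref{cor:split} shows that the
homologies of the quadruples in $I$ have direct sum $H(I)=0$. At that point
every quadruple is acyclic, and this remains true as step (a) is undone. Hence
$D'$ is separated, with the same values as $D$.

(2) By \eqref{eq:undo} it suffices to show that $D(x)$ passes $\alpha$ by a
graded transition. The only nonzero entries of $D(x)$ between distinct pairs go
from some $A_{i}$ to the corresponding $B_{i}$. Such pairs do not cross in steps
(a)--(d), so by Proposition \ref{pro:exchange}(2) we can pass these steps by
reordering the strands.

Before step (e), the differential maps the active parts of $A_{S}$ and $A_{T}$
isomorphically onto those of $B_{S}$ and $B_{T}$ respectively. Since $x$
satisfies the equation, there is a degree-preserving isomorphism $\varphi$ from
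the active part of $A_{S}$ to that of $A_{T}$. Let $a$ run over a homogeneous
basis of the former, and put $b=\varphi(a)$. The vectors $(a,b,bD,aD)$ give
bases for the active parts of the four intervals, listed from top to bottom. We
leave the idle parts alone and make the following changes:
\begin{align*}
(a,\ b,\ bD,\ aD)&\ \rightsquigarrow\ (a+b,\ b,\ bD,\ aD)\\
&\ \rightsquigarrow\ (b,\ a+b,\ bD,\ aD)\\
&\ \rightsquigarrow\ (a,\ a+b,\ aD+bD,\ aD).
\end{align*}
The first and third changes add vectors of the same degree from lower
intervals, so they are graded equivalences. The second is the exchange (e). It
is allowed by Proposition \ref{pro:exchange}(2), because the differential has no
component from $A_{S}$ to $A_{T}$.

In the final basis the differential sends the first vector to the fourth and
the second to the third. Since it also preserves the idle part of each pair, it
has no nonzero entries between $J$ and $A_{T}\cup B_{S}$. We can therefore pass
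both exchanges in (f) by reordering the strands.
\end{proof}

\subsection{The knot associated to a system}

The plat of a pure word has one component for each pair, so we need one more
tangle to join these components. For $1\leq i<r$, let $\gamma_{i}$ be the word
which exchanges $B_{i}$ and $A_{i+1}$, applies $\sigma_{4i}$, exchanges the same
two pairs of positions again, and ends with $\Sp(Q_{i},Q_{i+1})$. Set
$\gamma=\delta\gamma_{1}\cdots\gamma_{r-1}$.

\begin{lem}
\label{lem:join}
There is a graded transition $\Dstd\tr{\gamma}\Dstd$, and every state $D$ with
$\Dstd\tr{\gamma}D$ is separated. If $\beta$ is pure, then $K(\gamma\beta)$ is a
knot with rotation number zero.
\end{lem}
\begin{proof}
Call the $r$ crossings of the initial $\delta$ and the $r-1$ crossings
$\sigma_{4i}$ named above \emph{special}. Each special crossing is the middle
crossing of two adjacent pairs whose potentials are $2,1,1,0$. By Lemma
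\ref{lem:prepare} it has a graded transition from $\Dstd$ to $\Dstd$. The rest
of $\gamma$ consists of exchanges of unions of pairs, which have such
transitions by Proposition \ref{pro:exchange}(2).

The state $\Dstd$ is separated, and $\delta$ preserves this property because
each of its crossings lies inside a quadruple. If a state is separated before
$\gamma_{i}$, then $Q_{i}\cup Q_{i+1}$ is acyclic throughout $\gamma_{i}$, and
the final splitting word forces both $Q_{i}$ and $Q_{i+1}$ to be acyclic. The
other quadruples are unaffected. This proves the second claim.

Deleting the special crossings from $\gamma\beta$ leaves a pure word, whose plat
has components labeled by $A_{1},B_{1},\dots,A_{r},B_{r}$. Each special crossing
joins two neighbors in this list, and each two neighbors are joined exactly
once. Restoring the crossings one at a time therefore merges two distinct
components at each step, and the result is a knot. Finally, special crossings
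involve strands of equal potential, so every quadruple has potentials $2,1,1,0$
at both ends of $\gamma\beta$. These define a Maslov potential on the plat.
\end{proof}

\begin{defn}
Let $\tau_{1},\dots,\tau_{e}$ be the words associated to the equations of a
system $\E$. We define
\[
\beta_{\E}=\delta\,\tau_{1}\cdots\tau_{e}\,\delta,\qquad
K(\E)=K(\gamma\beta_{\E}).
\]
\end{defn}

The word $\beta_{\E}$ is pure, so $K(\E)$ is a knot with rotation number zero.

\begin{thm}
\label{thm:system}
For each $N\geq1$ the following are equivalent:
\begin{enumerate}
\item $\E$ has a solution at level $N$;
\item $N\in\Dim_{\gr}(K(\E))$;
\item $N\in\Dim(K(\E))$;
\item $N\in\Dim_{t}(K(\E))$.
\end{enumerate}
\end{thm}
\begin{proof}
Given a solution $x$, Lemmas \ref{lem:prepare} and \ref{lem:join} and
Proposition \ref{pro:test}(2) provide graded transitions
\[
\Dstd\tr{\gamma}\Dstd\tr{\delta}D(x)\tr{\tau_{1}\cdots\tau_{e}}D(x)
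\tr{\delta}\Dstd.
\]
Hence (1) implies (2) by Proposition \ref{pro:reps}. Clearly (2) implies (3) and
(3) implies (4).

If (4) holds, then $\Dstd$ passes $\gamma\beta_{\E}$ by Proposition
\ref{pro:reps}. The state reached after $\gamma$ is separated by Lemma
\ref{lem:join}, and so is the state reached after $\gamma\delta$. Let $x$ be the
values of the latter. Applying Proposition \ref{pro:test}(1) to
$\tau_{1},\dots,\tau_{e}$ in turn shows that $x$ satisfies every equation of
$\E$.
\end{proof}

\begin{rem}
The proof that (4) implies (1) does not use the right cusps. In the language of
\cite{SivekBordered}, the obstruction already lies in the type A algebra of the
left part of the front. Thus any plat on $4r$ strands whose word begins with
$\gamma\beta_{\E}$ can only have representations in dimensions where $\E$ is
solvable.
\end{rem}

\section{Sets of dimensions}
\label{sec:applications}

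\subsection{The minimal dimension}

\begin{example}
The system
\[
x_{1}=x_{2},\qquad x_{2}=x_{3},\qquad x_{1}+x_{2}+x_{3}=x_{4},\qquad x_{4}=N
\]
is solvable exactly when $3$ divides $N$. The associated plat on sixteen strands
is a knot with a 3-dimensional representation and no representation of dimension
1 or 2. This is the example asked for in \cite{NgRutherford}.
\end{example}

The next two results prove the theorem stated in the introduction. The empty set
needs no construction, since a stabilized knot has no representations.

\begin{thm}
\label{thm:semigroup}
Let $M$ be a nonempty set of positive integers which is closed under addition.
Then there is a Legendrian knot $K$ with rotation number zero such that
\[
\Dim_{\gr}(K)=\Dim(K)=\Dim_{t}(K)=M.
\]
\end{thm}
\begin{proof}
The set $M$ has finitely many additive generators $m_{1},\dots,m_{p}$: it is
enough to take its smallest element in each residue class modulo $\min(M)$ that
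it meets. Introduce an unknown $y$ and unknowns $x_{a,b}$ for $1\leq a\leq p$
and $1\leq b\leq m_{a}$, and impose
\begin{equation}
\label{eq:semigroup}
y=N,\qquad x_{a,b}=x_{a,b+1}\quad(b<m_{a}),\qquad\sum_{a,b}x_{a,b}=y.
\end{equation}
A solution at level $N$ is the same as an expression $N=\sum_{a}m_{a}x_{a,1}$
with nonnegative integer coefficients, since the upper bounds $x_{a,b}\leq N$
then hold automatically. Such an expression exists if and only if $N\in M$. Now
apply Theorem \ref{thm:system}.
\end{proof}

\begin{thm}
\label{thm:log}
There is a constant $C$ such that for every $n\geq2$, some Legendrian knot
$K_{n}$ has a front with at most $C\log n$ crossings and cusps and satisfies
\[
\Dim_{\gr}(K_{n})=\Dim(K_{n})=\Dim_{t}(K_{n})=\{n,2n,3n,\dots\}.
\]
\end{thm}
\begin{proof}
Let $L=\lfloor\log_{2}n\rfloor$. The binary expansion of $n$ gives integers
$n_{0}=1,n_{1},\dots,n_{L}=n$ with $n_{j+1}=2n_{j}+b_{j}$ and
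$b_{j}\in\{0,1\}$. Take unknowns $u_{j},y_{j},y'_{j}$ for $0\leq j\leq L$,
ordered by $j$. Impose $y_{0}=u_{0}$, $y_{L}=N$, $y'_{j}=y_{j}$ for all $j$, and
\[
u_{j+1}=u_{j},\qquad y_{j+1}=y_{j}+y'_{j}+b_{j}u_{j}\qquad(0\leq j<L).
\]
The solutions are given by $u_{j}=u$ and $y_{j}=y'_{j}=n_{j}u$, where $nu=N$. By
Theorem \ref{thm:system}, the associated knot has the stated sets of dimensions.

There are $O(L)$ unknowns and equations, so there are $O(L)$ cusps and the words
$\gamma$ and $\delta$ have length $O(L)$. The unknowns in each equation lie
among six consecutive ones. Hence each word $\tau$ involves at most 24 strands,
and its length is bounded independently of $n$.
\end{proof}

\subsection{Cables and higher dimensions}

Let $S(K,tw_{N})$ be the Legendrian satellite of $K$ whose pattern is a full
twist on $N$ strands. As a smooth link, it consists of $N$ parallel copies of
$K$ with framing $tb(K)+1$. By \cite[Theorem 1.1]{NgRutherford}, it has a normal
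ruling if and only if $N\in\Dim_{t}(K)$. By \cite{Rutherford}, a Legendrian link
has a normal ruling if and only if it attains the Kauffman bound on $tb$.
Theorem \ref{thm:semigroup} therefore gives the following.

\begin{cor}
For every nonempty set $M$ of positive integers which is closed under addition,
there is a Legendrian knot $K$ such that $S(K,tw_{N})$ attains the Kauffman
bound exactly when $N\in M$.
\end{cor}

By Theorem \ref{thm:log}, the first such $N$ can be exponentially large in the
number of crossings of $K$.

Dimitroglou Rizell and Golovko \cite[Theorem 1.8]{DRG} proved that the
characteristic algebra of the front $S^{m}$-spinning of a Legendrian submanifold
has an $N$-dimensional representation if and only if that of the original
submanifold does. Thus the classification carries over to higher dimensions.

\begin{cor}
For each $m\geq1$, every set of positive integers which is closed under addition
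is the set of dimensions of representations of some Legendrian
$S^{1}\times S^{m}\subset\mathbb{R}^{2m+3}$.
\end{cor}

\subsection{Recognizing knots with representations}

The next result shows that the knots with a representation of a given dimension
have no efficiently checkable description unless $\mathrm{P}=\mathrm{NP}$.

\begin{cor}
Fix $n\geq1$. Given a Legendrian knot $K$ presented as a plat, it is NP-complete
to decide whether $n\in\Dim(K)$.
\end{cor}
\begin{proof}
A proposed representation can be checked in polynomial time using the recursion
of Proposition \ref{pro:plat}, so the problem is in NP.

For hardness we use the exact cover problem \cite{Karp}. Its input is a finite
set $Y$ and nonempty subsets $Y_{1},\dots,Y_{p}$ with union $Y$, and it asks
whether some of these subsets partition $Y$. Take unknowns $u_{0},\dots,u_{n}$
and $y_{1},\dots,y_{p}$, and impose
\[
u_{0}=N,\qquad u_{1}=\dots=u_{n},\qquad\sum_{i=1}^{n}u_{i}=u_{0},\qquad
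\sum_{j:\,v\in Y_{j}}y_{j}=u_{1}\quad(v\in Y).
\]
At level $N=n$ we must have $u_{1}=1$, so the solutions correspond to exact
covers. The word $\gamma\beta_{\E}$ for this system can be written down in
polynomial time, and Theorem \ref{thm:system} completes the reduction.
\end{proof}

\section{Knots with the same classical invariants}
\label{sec:graded}

The results of \cite{NgRutherford,Rutherford} quoted above imply that
$\Dim_{t}(K)$ depends only on $tb(K)$ and the smooth type of $K$. In this
section we show that graded representations behave quite differently.

\begin{thm}
\label{thm:graded}
Let $M_{1},\dots,M_{s}$ be nonempty sets of positive integers, each closed under
addition. Then there are Legendrian knots $K_{1},\dots,K_{s}$ with the same
smooth type, the same value of $tb$, and rotation number zero, such that
$\Dim_{\gr}(K_{j})=M_{j}$ for each $j$.
\end{thm}

For example, taking $M_{j}$ to be the multiples of $j$ gives $s$ knots with
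nontrivial characteristic algebras which are distinguished by the minimal
dimension of a graded representation. We make no claim about whether the
intermediate set $\Dim(K)$ is determined by the classical invariants.

\subsection{Shifting the potentials}

We will change gradings without changing classical invariants by varying the
direction of doubled zigzags. This device is familiar from Legendrian twist
knots and Whitehead doubles \cite{Chekanov,Fuchs}.

The \emph{2-copy} of a front is its union with a small vertical translate. The
2-copy of a crossing is an exchange of two pairs. The 2-copy of a left cusp
consists of two left cusps, one above the other, followed by a crossing of the
middle two strands, and the 2-copy of a right cusp is the mirror image of this.

Fix a system $\E$ in $r$ unknowns and signs $\epsilon\in\{\pm1\}^{r}$. Start
with the plat of the word
\[
\gamma\cdot\Sp(Q_{1},\dots,Q_{r})\cdot\beta_{\E},
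\]
which is a knot by Lemma \ref{lem:join}. Just after $\gamma$, regard each of the
$2r$ pairs as the 2-copy of a horizontal arc, and replace that arc by a zigzag
with one right cusp and one left cusp. There are two such zigzags, and they
change the potential from left to right by $+2$ and by $-2$. For both $A_{i}$
and $B_{i}$ we use the one which changes it by $2\epsilon_{i}$. Call the
resulting knot $K(\E,\epsilon)$.

\begin{lem}
\label{lem:classical}
The knot $K(\E,\epsilon)$ has rotation number zero. Its smooth type and its
value of $tb$ do not depend on $\epsilon$.
\end{lem}
\begin{proof}
To the right of the zigzags, the potentials of $Q_{i}$ are $2,1,1,0$ increased
by $2\epsilon_{i}$. The remaining word is pure, so these are compatible with the
final right cusps and we have a Maslov potential.

The two zigzags are the two stabilizations of an arc. They are smoothly isotopic
relative to their endpoints as arcs framed by the vertical pushoff, since each
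adds one negative twist to this framing. Their 2-copies are therefore smoothly
isotopic. Finally, $tb$ is the writhe minus the number of right cusps. Either
doubled zigzag adds two right cusps and two crossings of degree zero, which are
positive, and it does not change the sign of any other crossing.
\end{proof}

\subsection{Graded representations}

\begin{prop}
\label{pro:signed}
We have $N\in\Dim_{\gr}(K(\E,\epsilon))$ if and only if $\E$ has a solution $x$
at level $N$ such that
\begin{equation}
\label{eq:signed}
\sum_{i\in S,\ \epsilon_{i}=\eta}x_{i}=\sum_{j\in T,\ \epsilon_{j}=\eta}x_{j}
\end{equation}
for both signs $\eta$ and every equation $\sum_{S}x_{i}=\sum_{T}x_{j}$ of $\E$.
\end{prop}
\begin{proof}
We first turn the front into a plat. Using type II Reidemeister moves, we can
arrange that the tangle of $2r$ zigzags begins with all of its left cusps
stacked below the incoming strands, continues with crossings only, and ends with
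all of its right cusps stacked below the outgoing strands. Take the 2-copy of
this isotopy, and then slide the new cusps horizontally to the two ends of the
diagram, beneath the rest of the front. The result is a plat with word
\[
\gamma\cdot\zeta\cdot\Sp(Q_{1},\dots,Q_{r})\cdot\beta_{\E}.
\]
It has $2r$ new quadruples below the original ones, and only $\zeta$ has
crossings in the new positions. The word $\zeta$ consists of the middle crossing
in each new quadruple, then some exchanges of pairs, and then the middle
crossings again. The two strands of every pair have potentials differing by 1,
and the middle crossings have degree zero.

Suppose that $x$ is a solution satisfying \eqref{eq:signed}. By Lemmas
\ref{lem:prepare} and \ref{lem:join} and Proposition \ref{pro:exchange}(2),
there is a graded transition from $\Dstd$ to $\Dstd$ across everything before
$\beta_{\E}$. We continue across $\beta_{\E}$ as in Theorem \ref{thm:system}.
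The potentials of different quadruples are compared only once in that argument,
when we choose the degree-preserving isomorphism $\varphi$ in the proof of
Proposition \ref{pro:test}(2). It exists by \eqref{eq:signed}. Hence
$N\in\Dim_{\gr}(K(\E,\epsilon))$.

Conversely, a graded representation gives a graded transition as in Proposition
\ref{pro:reps}(1). In its final state every pair is acyclic, so the union of the
new quadruples is acyclic. By Lemma \ref{lem:interval}(1), the same holds just
after $\zeta$. The set of all strands is acyclic in $\Dstd$ and hence at every
stage, so $Q_{1}\cup\dots\cup Q_{r}$ is also acyclic just after $\zeta$. By
Corollary \ref{cor:split}, the state entering $\beta_{\E}$ is separated. As in
Theorem \ref{thm:system}, the values $x$ reached after the next $\delta$ solve
$\E$.

For each equation $\sum_{S}x_{i}=\sum_{T}x_{j}$, the proof of Proposition
\ref{pro:test}(1) now gives an isomorphism
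\[
\bigoplus_{i\in S}H(A_{i})\cong\bigoplus_{j\in T}H(B_{j})
\]
of degree $-1$. By Lemma \ref{lem:interval}(3), the group $H(A_{i})$ has
dimension $x_{i}$ in each of the degrees $2\epsilon_{i}+2$ and
$2\epsilon_{i}+1$, while $H(B_{j})$ has dimension $x_{j}$ in each of the degrees
$2\epsilon_{j}+1$ and $2\epsilon_{j}$. Comparing degree $2\eta+2$ on the left
with degree $2\eta+1$ on the right gives \eqref{eq:signed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Choose a list $m_{1},\dots,m_{p}$ which contains additive generators for every
$M_{j}$, and let $\E$ be the system \eqref{eq:semigroup}. For each $j$, define
signs $\epsilon^{j}$ by assigning $+1$ to $y$ and to every $x_{a,b}$ with
$m_{a}\in M_{j}$, and $-1$ to all other unknowns. By Lemma \ref{lem:classical},
the knots $K_{j}=K(\E,\epsilon^{j})$ have the same classical invariants.

Each equation $x_{a,b}=x_{a,b+1}$ involves only one sign, so \eqref{eq:signed}
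adds nothing to it. For the last equation of \eqref{eq:semigroup}, condition
\eqref{eq:signed} says that $x_{a,b}=0$ whenever $m_{a}\notin M_{j}$ and that
\[
N=\sum_{m_{a}\in M_{j}}m_{a}x_{a,1}.
\]
This is solvable exactly when $N\in M_{j}$, so $\Dim_{\gr}(K_{j})=M_{j}$ by
Proposition \ref{pro:signed}.
\end{proof}

\end{document}
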